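\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title{Multiple transitivity in triangulated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study triangulated closed manifolds whose automorphism group is multiply transitive on the vertices. The case of surfaces was settled by Kimmerle and Kouzoudi. We prove that, in every dimension, the boundary of a simplex is the only $3$-transitive manifold and the only $2$-transitive homology sphere, and that there are only finitely many $2$-transitive manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A permutation group is $k$-{\it transitive} if it has exactly one orbit on ordered $k$-tuples of distinct points. It is $2$-{\it homogeneous} if it has exactly one orbit on unordered pairs of distinct points. We apply these terms to a simplicial complex when they hold for the action of its automorphism group on its vertices.

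By a {\it triangulated $d$-manifold} we mean a finite connected simplicial complex of dimension $d\geq 2$ that is an integral homology manifold without boundary. Every triangulation of a closed connected topological $d$-manifold qualifies, whether or not it is orientable or piecewise linear. The boundary of a simplex is $k$-transitive for every possible $k$, and the problem is to decide how transitive any other triangulated manifold can be.

Kimmerle and Kouzoudi \cite{K-K} proved that the only other $2$-transitive surfaces are the $6$-vertex projective plane and the $7$-vertex torus; see also K\"uhnel \cite{Ku}. Casella and K\"uhnel \cite{C-K} found a $2$-transitive K3 surface with $16$ vertices, and Gaifullin \cite{G} found $2$-homogeneous $16$-manifolds with $27$ vertices. K\"ohler and Lutz \cite{K-L} enumerated the vertex-transitive combinatorial manifolds with at most $13$ vertices. As far as we know, for general $d$ it has been open whether there are other $3$-transitive manifolds, whether there are other $2$-transitive spheres, and whether there are infinitely many $2$-transitive $d$-manifolds. The following theorem answers all three questions.

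\begin{theorem}\label{T:1}
Let $M$ be a triangulated $d$-manifold that is not the boundary of a simplex. Then $M$ is not $3$-transitive; moreover, if $M$ is $2$-transitive, or merely $2$-homogeneous, then
\begin{enumerate}
\item $M$ is not an integral homology sphere,
\item the number of vertices of $M$ is bounded by a function of $d$.
\end{enumerate}
\end{theorem}

In particular, a simplicial polytope whose combinatorial automorphism group is $2$-transitive on the vertices is a simplex. We do not obtain a list of all the $2$-transitive manifolds.

The proof combines Smith theory with the classification of the finite $2$-transitive groups, and so it depends on the classification of the finite simple groups. Smith theory was applied to automorphism groups of polytopes by Chirvasitu, Ladisch and Sober\'on \cite{C-L-S}. The technique of limiting a multiply transitive group through the action of a point stabilizer on a link was used for cusps of hyperbolic $3$-manifolds by Ratcliffe and Tschantz \cite{R-T}.

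\section{Preliminary lemmas}

Fix a coefficient ring, either $\Z$ or $\F_p$. A {\it sphere of rank $r$} is a finite simplicial complex $K$ in which the link of every face $\sigma$, including the empty face, has the reduced homology of $S^{r-1-|\sigma|}$. Faces are regarded as sets of vertices, so each facet has $r$ elements. The {\it empty sphere} $\{\emptyset\}$ has rank $0$. A $\Z$-sphere is an $\F_p$-sphere for every $p$, and links of faces in spheres are spheres.

A nonempty sphere is a pseudomanifold: each ridge lies in exactly two facets, and any two facets are joined by a chain of facets that meet in ridges. Hence it has at least $r+1$ vertices. If it has exactly $r+1$, then it consists of all the proper subsets of its vertex set, and we call it {\it full}. No sphere has exactly one vertex, a sphere of rank $1$ has exactly two, and a sphere with three vertices is full. In a $2$-homogeneous sphere with at least three vertices, every pair of vertices is an edge.

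Let a $p$-group $Q$ act on an $\F_p$-sphere $K$ of rank $r$. Let $K^Q$ be the complex whose faces are the sets of $Q$-orbits whose union is a face of $K$. It triangulates the fixed point set of $Q$. We use the following three theorems.

\begin{itemize}
\item {\it Smith's theorem} (see \S4 of \cite{B-V}). The complex $K^Q$ is an $\F_p$-sphere. We denote its rank by $r(Q)$, and we write $r(g)$ for $r(\langle g\rangle)$. If $p$ is odd, then $r-r(Q)$ is even.
\item {\it Borel's formula} (Chapter XIII of \cite{Bo}). If $Q$ is elementary abelian, then
$$r-r(Q)=\sum_H\big(r(H)-r(Q)\big),$$
where $H$ runs over the subgroups of index $p$ in $Q$.
\item {\it The Dotzel--Hamrick theorem} \cite{D-H}. There is a real representation $V$ of $Q$ such that $\dim V^H=r(H)$ for every subgroup $H$ of $Q$.
\end{itemize}

If $Q$ moves a vertex, then $r(Q)<r$, since an automorphism of a pseudomanifold that fixes a facet pointwise is trivial. If $H$ is normal in $Q$, then $Q/H$ acts on $K^H$, and $(K^H)^{Q/H}=K^Q$.

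\begin{lemma}\label{L:1}
Let a group $G$ act on an $\F_p$-sphere $K$ of rank $r$ whose vertex set $\Omega$ has $n$ elements.
\begin{enumerate}
\item If $n\geq3$, the group $G$ is $2$-homogeneous, and $r\geq n-2$, then $K$ is full.
\item If $G$ is transitive, and some $p$-subgroup $Q$ fixes a vertex $v$ and is transitive on $\Omega-\{v\}$, then $K$ is full.
\item Suppose that $\Omega$ is $\Delta$ or $\Delta\cup\{a\}$, where $\Delta$ is a $G$-orbit with $|\Delta|\geq2$. Then either $K$ or the link of $a$ has vertex set $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $r=n-2$, then every set of $n-2$ vertices is a facet. Each ridge then lies in three facets, which is impossible. Hence $r=n-1$.

(2) The sphere $K^Q$ has the vertex $v$, and so it has a second vertex. Therefore $\Omega-\{v\}$ is a face, and $r=n-1$.

(3) If $a$ is a vertex, then its link is $G$-invariant. The link is not empty, since otherwise $r=1$ and $n=2$.
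\end{proof}

A {\it character} of an elementary abelian $p$-group $E$ is a homomorphism $E\to\F_p$. The next lemma combines Borel's formula with a standard periodicity argument. Both are used by Guazzi and Zimmermann \cite{G-Z} to bound the dimension of a group action on a homology sphere.

\begin{lemma}\label{L:2}
Let $G$ act on an $\F_p$-sphere $K$, and let $E$ be a normal elementary abelian $p$-subgroup of $G$. Let $X$ be an orbit of $G\times\{\pm1\}$ on the nontrivial characters of $E$. Then the sum of $r(H)-r(E)$, taken over the distinct kernels $H$ of the members of $X$, is a multiple of $|X|$. In particular, if the length of every such orbit is divisible by $t$, then $t$ divides $r-r(E)$.
\end{lemma}
\begin{proof}
The kernels are conjugate, so the terms of the sum are equal. Each kernel $H$ belongs to $|S|$ members of $X$, where $S$ is the subgroup of $\F_p^*$ generated by $-1$ and the scalars by which the normalizer of $H$ acts on $E/H$. It suffices to show that $|S|$ divides $r(H)-r(E)$. This is clear if $p=2$.

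Let $p$ be odd. Put $P=E/H$ and $r(H)-r(E)=2j$. Suppose that $h$ normalizes $H$ and acts on $P$ by the scalar $s$. The augmented cochain complexes of $K^H$ and of its fixed set $K^E$ have the same Tate cohomology over $P$, since, after subdivision, the relative complex is free. Each of the two complexes has cohomology in just one degree. We obtain an isomorphism
$$\hat H^0(P;\F_p)\otimes \tilde H^{r(H)-1}(K^H)\cong \hat H^{2j}(P;\F_p)\otimes\tilde H^{r(E)-1}(K^E)$$
that commutes with $h$. Now $h$ acts by $\pm1$ on the top cohomology of a sphere, because a fundamental cycle is a signed sum of the facets. It acts on $\hat H^{2j}(P;\F_p)$ by $s^j$ or $s^{-j}$. Hence $s^{2j}=1$. As $S$ is cyclic, $|S|$ divides $2j$.

The last assertion follows from Borel's formula.
\end{proof}

\begin{lemma}\label{L:3}
Let a $p$-group $Q$ act on an $\F_p$-sphere $K$, and let $H$ be a normal subgroup of $Q$. Write $o(H)$ and $o(Q)$ for the numbers of orbits of $H$ and $Q$ on the vertices. Then $r(H)-r(Q)\leq o(H)-o(Q)$.
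\end{lemma}
\begin{proof}
Choose a facet $\sigma$ of $K^Q$, and extend the corresponding face of $K^H$ to a facet $\tau$ of $K^H$. Suppose a $Q$-orbit splits into $m$ orbits of $H$. If it belongs to $\sigma$, then $\tau$ contains all $m$ of them. If not, then $\tau$ contains at most $m-1$ of them, by the maximality of $\sigma$. Summing over the $Q$-orbits gives the inequality.
\end{proof}

\section{On 2-Transitive Spheres}

We refer to Cameron \cite{C} for permutation groups, and in particular to \S\S7.3--7.4 of \cite{C} for the list of the finite $2$-transitive groups. Such a group is either almost simple or {\it affine}, which means that it has a regular elementary abelian normal subgroup. A $2$-homogeneous group that is not $2$-transitive is an affine subgroup of $\mathrm{A\Gamma L}(1,q)$ for some $q$, by Kantor \cite{Ka}.

In each lemma of this section, $r$ is the rank of $K$ and $n$ is its number of vertices.

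\begin{lemma}\label{L:4}
Let $K$ be an $\F_p$-sphere on which an affine group $G$ of degree $n=p^f\geq3$ acts $2$-homogeneously. Then $K$ is full.
\end{lemma}
\begin{proof}
Let $E$ be the group of translations. Its only orbit is not a face, and so $r(E)=0$. The group $G\times\{\pm1\}$ is transitive on the nontrivial elements of $E$, and hence on its nontrivial characters. By Lemma \ref{L:2}, the number $n-1$ divides $r$.
\end{proof}

\begin{lemma}\label{L:5}
Let $q$ be a power of $p$, and let $k\geq2$. Let $K$ be an $\mathrm{SL}(k,q)$-invariant $\F_p$-sphere whose vertices are the points of the projective space of $\F_q^k$. Then $K$ is full.
\end{lemma}
\begin{proof}
The case $k=2$ follows from Lemma \ref{L:1}(2). We proceed by induction on $k$. Let $\Delta$ be a hyperplane, let $A$ be its complement, and let $E$ be the group of transvections with axis $\Delta$. Then $E$ fixes $\Delta$ pointwise and is regular on $A$.

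The normalizer of $E$ contains $\mathrm{SL}(k-1,q)$, which is transitive on the nontrivial characters of $E$. Hence $r-r(E)\geq|A|-1$ by Lemma \ref{L:2}. By Lemma \ref{L:1}(3) and induction, either $K^E$ or the link of $A$ in $K^E$ is the full sphere on $\Delta$. Thus $r(E)\geq|\Delta|-1$. Therefore $r\geq n-2$, and Lemma \ref{L:1}(1) applies.
\end{proof}

\begin{lemma}\label{L:6}
Let $m\geq2$, and let $\Omega$ be the set of quadratic forms on $\F_2^{2m}$ with a given Arf invariant that polarize to the standard symplectic form. Every $\mathrm{Sp}(2m,2)$-invariant $\F_2$-sphere $K$ with vertex set $\Omega$ is full.
\end{lemma}
\begin{proof}
Write $\F_2^{2m}=\langle e,f\rangle\perp W$ with $(e,f)=1$. For $w\in W$ and $c\in\F_2$, define an isometry $u_{w,c}$ by
$$e\mapsto e,\qquad x\mapsto x+(x,w)e\quad(x\in W),\qquad f\mapsto f+w+ce.$$
These isometries form an elementary abelian group $E$ that is normalized by $\mathrm{Sp}(W)$. Put $t=u_{0,1}$.

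Describe a form $\theta$ by the triple $(\theta(e),\kappa,\theta(f))$, where $\kappa=\theta|_W$. Its Arf invariant is $\mathrm{Arf}(\kappa)+\theta(e)\theta(f)$. The forms in $\Omega$ with $\theta(e)=1$ constitute one $E$-orbit $A$ of length $2^{2m-2}$, which is fixed pointwise by $t$. The remaining forms fall into pairs $\{(0,\kappa,0),(0,\kappa,1)\}$, where $\kappa$ runs over the set $\Delta$ of forms on $W$ with the given Arf invariant. The group $E$ acts on the pair indexed by $\kappa$ through the character $u_{w,c}\mapsto\kappa(w)+c$. Thus $n=|A|+2|\Delta|$.

The action on $\Omega$ is $2$-transitive, so each pair is an edge and hence a vertex of $K^E$. We claim that $r(E)\geq|\Delta|-1$. This is trivial if $|\Delta|=1$. Otherwise it follows from Lemma \ref{L:1}(3) and induction on $m$, the initial case being $|\Delta|=3$.

We split the sum in Borel's formula for $E$ into two parts. The subgroups that contain $t$ contribute $r(t)-r(E)$. This is a positive multiple of $|A|-1$, by Lemma \ref{L:2} applied to the action of $E/\langle t\rangle$ on $K^{\langle t\rangle}$. The kernels of the $|\Delta|$ distinct characters above do not contain $t$. Each of them fixes a vertex that $E$ moves, and so it contributes at least $1$. Therefore
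$$r\geq(|\Delta|-1)+(|A|-1)+|\Delta|=n-2,$$
and Lemma \ref{L:1}(1) applies.
\end{proof}

The groups $\mathrm{Co}_3$ and $\mathrm{HS}$ require separate arguments. Class names, character values and maximal subgroups are taken from the Atlas \cite{A}.

\begin{lemma}\label{L:7}
Every $\F_3$-sphere $K$ with $276$ vertices on which $\mathrm{Co}_3$ acts $2$-transitively is full.
\end{lemma}
\begin{proof}
We use the following known facts; see \cite{A} and \cite{G-S}.

(a) There is a subgroup $E\cong3^5$ whose normalizer is the maximal subgroup $3^5{:}(2\times M_{11})$. The orbits of $E$ are a regular orbit $A$ and eleven triples $T_1,\ldots,T_{11}$, which $M_{11}$ permutes naturally. The action on the triples identifies $E$ with the ternary $[11,5,6]$ Golay code. The normalizer has two orbits on the nontrivial characters of $E$: the $22$ coordinate characters and the other $220$.

(b) A word $z\in E$ of weight $9$ lies in class 3A. Its fixed set is, say, $\Delta=T_1\cup T_2$. The normalizer $N$ of $\langle z\rangle$ is $R{:}4S_6$, where $R$ is extraspecial of order $3^5$ with center $\langle z\rangle$. The subgroup $2A_6=\mathrm{SL}(2,9)$ is transitive on the nontrivial elements of $R/\langle z\rangle$.

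First we determine the action of $N$. The group $R/\langle z\rangle$ is minimal normal in $N/\langle z\rangle$ and is too large to embed in $S_6$. Hence $R$ fixes $\Delta$ pointwise. As $E\leq N$ acts nontrivially on $\Delta$, the group induced by $N$ on $\Delta$ contains $A_6$.

Outside $\Delta$, a point stabilizer in $R$ avoids the center, so each $R$-orbit has at least $27$ points. If $N$ were intransitive on these $270$ points, it would therefore preserve the set $A$ of size $243$. This is impossible, since the stabilizer of $A$ is the normalizer of $E$, whose order is not divisible by $|N|$. Hence $N$ is transitive on the $270$ points. It follows that $R$ has ten orbits of length $27$ on them. The group $A_6$ has no orbit of length $5$, so it permutes these ten orbits as $\mathrm{PSL}(2,9)$ permutes the projective line.

Assume first that $T_1$ is not a face. All the $\langle z\rangle$-orbits outside $\Delta$ are $N$-conjugate to $T_3$, so none of them is a face. Thus $K^{\langle z\rangle}$ has vertex set $\Delta$. It contains every edge but no triangle, since $A_6$ is $3$-transitive on $\Delta$. The complete graph on six vertices is not a sphere, and so this case does not occur.

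Hence all the $T_i$ are faces. Any $M_{11}$-invariant $\F_3$-sphere with vertices $T_1,\ldots,T_{11}$ is full. Indeed, a vertex link in it has ten vertices and is invariant under $\mathrm{PSL}(2,9)$, so Lemma \ref{L:5} applies to the link. By Lemma \ref{L:1}(3), either $K^E$ or the link of $A$ in $K^E$ is such a sphere.

By Lemma \ref{L:2}, each of the $11$ coordinate kernels contributes the same even number $2\alpha$ to Borel's formula, and each of the other $110$ kernels contributes the same even number $2\beta$. Here $\alpha\geq1$, since a coordinate kernel fixes a vertex that $E$ moves. The element $z$ lies in $2$ kernels of the first kind and $38$ of the second. Hence
$$r=r(E)+22\alpha+220\beta,\qquad r(z)=r(E)+4\alpha+76\beta.$$

Suppose that $A$ is not a face. Then $r(E)=10$, and $\Delta$ is a face. The link of $\Delta$ in $K^R$ is either empty or, by Lemma \ref{L:5}, the full sphere on the ten orbits of length $27$. Hence $r(R)$ is $6$ or $15$. By Lemma \ref{L:2}, the number $80$ divides $r(z)-r(R)$. As $r(z)$ is even, $r(R)=6$, and so $\alpha+1\equiv\beta\pmod{20}$. But $r\leq275$ gives $\alpha+10\beta\leq12$. No integers $\alpha\geq1$ and $\beta\geq0$ satisfy both conditions.

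Therefore $A$ is a face, $r(E)=11$, and the union of $A$ with ten of the triples is a face. Thus $r\geq273$ and $r\equiv11\pmod{22}$, and so $r=275$.
\end{proof}

\begin{lemma}\label{L:8}
Every $A_5$-invariant $\F_2$-sphere $K$ whose vertices are the ten $2$-element subsets of $\{1,\ldots,5\}$ is full.
\end{lemma}
\begin{proof}
Let $E$ be the four-group that fixes $5$. Its orbits are
$$P_1=\{12,34\},\quad P_2=\{13,24\},\quad P_3=\{14,23\},\quad S=\{15,25,35,45\}.$$
By Borel's formula, $r=r(E)+3j$ with $j\geq1$, and $r(t)=r(E)+j$ for each involution $t\in E$. The group $A_5$ has two orbits on pairs of vertices: the $15$ disjoint pairs and the $30$ intersecting pairs.

Suppose that $P_1$ is not a face. Then $K^E$ is empty, and a face has at most four vertices. Hence $r=3$, and $K$ is a $2$-sphere with $10$ vertices and $30$ edges. This contradicts Euler's formula. Therefore $P_1,P_2,P_3$ are faces.

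If $S$ is a face, then its link in $K^E$ is the full sphere on $P_1,P_2,P_3$ by Lemma \ref{L:1}(3). Then $r(E)=3$ and $r\geq8$, and so $r=9$, as required.

It remains to exclude the case that $S$ is not a face. Then $r(E)=2$, the set $P_2\cup P_3$ is a face, and $r$ is $5$ or $8$.

If $r=8$, then the complements of the facets are the edges of a nonempty invariant graph in which any three vertices span $0$ or $2$ edges. The intersecting pairs contain triangles, so this graph consists of the disjoint pairs. But $\{12,34,13\}$ spans exactly one disjoint pair.

If $r=5$, then $r(t)=3$ for $t=(12)(34)$. The edge $\{P_2,P_3\}$ of $K^{\langle t\rangle}$ lies in two triangles. Their third vertices must be the fixed points $12$ and $34$, since a face of $K$ has at most five vertices. By symmetry, every $5$-element subset of $P_1\cup P_2\cup P_3$ is a facet of $K$. These facets form a pseudomanifold, which must be all of $K$. This is a contradiction.
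\end{proof}

\begin{lemma}\label{L:9}
Every $\Z$-sphere $K$ with $176$ vertices on which $\mathrm{HS}$ acts $2$-transitively is full.
\end{lemma}
\begin{proof}
Let $\Omega$ be the vertex set. We use the following known facts; see \cite{A} and \cite{H}.

(a) Elements of the classes 2A, 4A, 4B, 4C fix $16,16,0,4$ points, respectively. The irreducible character $\chi$ of degree $22$ takes the values $6,-6,2,2$ on these classes. Every element of order $4$ has its square in 2A. An element of order $12$ or $20$ fixes one point, and an element of order $5$ fixes at most six.

(b) There is a subgroup $H\cong(\Z/4)^3$ whose normalizer is a maximal subgroup and acts on $H/H^2$ as $\mathrm{GL}(3,2)$. The centralizer of an element $g$ of class 4A has a normal subgroup $R$ with quotient $A_5$, such that $g\in R$ and $R/\langle g\rangle\cong 2^4$.

(c) A block $B$ of Higman's symmetric $2$-$(176,50,14)$ design is invariant under a subgroup $\mathrm{PSU}(3,5)$. This subgroup acts on $\Omega-B$ as on the $126$ isotropic points, and its Borel subgroup $Q{:}8$ is transitive on $B$. The extraspecial group $Q$ of order $125$ has orbits $\{v\},A,B_1,B_2$ of lengths $1,125,25,25$, with $B=B_1\cup B_2$. The cyclic group of order $8$ acts without nontrivial fixed points on $Q/Z$, as do all its nontrivial elements, and it induces all the automorphisms of the center $Z$ of $Q$.

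\smallskip
{\it Step 1: the group $H$.} Each of the classes 4A, 4B, 4C meets $H$ in a multiple of $14$ elements. The multiplicities of the trivial character of $H$ in $\chi$ and in the permutation character are nonnegative integers. This forces $H$ to contain $14$ elements $g_1^{\pm1},\ldots,g_7^{\pm1}$ of class 4A and $42$ elements of class 4B. We identify the indices $1,\ldots,7$ with the points of the projective plane of $H/H^2$.

The elements $g_i$ and $g_i^2$ have the same fixed set $F_i$, of size $16$. These sets are disjoint, since for $i\neq j$ one of $g_ig_j^{\pm1}$ lies in 4B. Hence the orbits of $H$ are $F_1,\ldots,F_7$, with point stabilizers $\langle g_i\rangle$, and one regular orbit. A complex character $\lambda$ of $H$ therefore occurs in the permutation character with multiplicity $1+|\{i:\lambda(g_i)=1\}|$.

Let $\lambda$ have order $4$. The indices with $\lambda(g_i)=\pm1$ form a line. The three signs are not all positive, since otherwise $\lambda$ would occur in $\chi$ with multiplicity $(22-6-36-12)/64<0$. Multiplying $\lambda$ by the characters of order at most $2$ changes any even number of these signs. Hence each line carries the sign pattern $(-,-,-)$ and the three patterns of type $(+,+,-)$, and each pattern belongs to one complex conjugate pair of characters. Under the normalizer and complex conjugation, the nontrivial characters of $H$ thus form three orbits:
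$$\begin{array}{l|ccc}
\text{length of the orbit}&7&14&42\\
\text{multiplicity in the permutation character}&4&1&3\\
\text{number of members with }\lambda(g_1)=1&3&0&12
\end{array}$$

Let $V$ be the representation of $H$ given by the Dotzel--Hamrick theorem. The multiplicity of $\lambda$ in $V\otimes{\mathbb C}$ is $r(\ker\lambda)-r(\ker\lambda^2)$ if $\lambda$ has order $2$, and half of this if $\lambda$ has order $4$. It is therefore constant on each of the three orbits. By Lemma \ref{L:3}, it is at most the multiplicity in the permutation character. Hence there are integers $0\leq a\leq4$, $0\leq b\leq1$ and $0\leq c\leq3$ such that
\begin{equation}\label{E:1}
r=r(H)+7a+14b+42c,\qquad r(g_1)=r(H)+3a+12c.
\end{equation}

\smallskip
{\it Step 2: the group $R$.} Put $g=g_1$ and $F=F_1$. Let $C$ be the centralizer of $g$, and let $R$ be as in (b). As $H\leq C$, the group $C$ is transitive on $F$. By (a), each element of $C$ of order $3$ or $5$ fixes exactly one point of $F$, and so $C$ is $2$-transitive on $F$. Therefore $R/\langle g\rangle$ is regular on $F$, and $C$ is transitive on its $15$ nontrivial elements.

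The group $H\cap R$ has index at most $4$ in $H$, and $(H\cap R)/\langle g\rangle$ has exponent $2$. Hence $H\cap R=\langle g\rangle H^2$. The coset $g_2^2\langle g\rangle$ consists of two elements of class 2A and two of class 4B. It follows that $R$ has $(176+3\cdot16+15\cdot32)/64=11$ orbits on $\Omega$.

The centralizer of $g$ in the normalizer of $H$ is transitive on $F_2\cup\cdots\cup F_7$. The group $C$ does not preserve the regular orbit of $H$, since the stabilizer of this orbit is the normalizer of $H$, whose order is prime to $5$. Hence $C$ is transitive on $\Omega-F$. Thus $R$ has ten orbits of length $16$ outside $F$, and $C/R=A_5$ permutes them as in Lemma \ref{L:8}.

\smallskip
{\it Step 3: the prime $2$.} Suppose that the ten orbits are faces. By Lemmas \ref{L:1}(3) and \ref{L:8}, the union of any nine of them is a face. The set $F_2$ is an orbit of the $2$-group $H$, so it meets at most eight of them. Hence $F_2$ is a face, and so is $F$. Then $K^R$ has rank $10$ and is full, and so $\Omega-F$ is a face. Its link is either empty or, by Lemma \ref{L:4}, the full sphere on $F$. Thus $r$ is $160$ or $175$.

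Now suppose that the ten orbits are not faces. Then $K^R$ is empty. Hence no $F_i$ is a face, and $K^H$ is empty. By Lemma \ref{L:2}, the positive integer $r(g)$ is divisible by $15$. Equation (\ref{E:1}) gives $a=c\geq1$, and so $r=49c+14b$.

Therefore, if $K$ is not full, then
$$r\in\{49,\ 63,\ 98,\ 112,\ 147,\ 160,\ 161\}.$$

\smallskip
{\it Step 4: the prime $5$.} Assume that $K$ is not full. The sphere $K^Q$ has the vertex $v$ and at most three other vertices, and $\Omega-\{v\}$ is not a face. Hence $r(Q)$ is $1$ or $2$. By (c) and Lemma \ref{L:2}, the number $4$ divides $r-r(Z)$, and $8$ divides $r(Z)-r(Q)$. Therefore $r$ is $49$, $98$ or $161$.

If $r<125$, then $A$ is not a face. As $B_1$ and $B_2$ are conjugate, $K^Q$ is then the full sphere on $v,B_1,B_2$, and so $B$ is a face. The link of $B$ is either empty or, by Lemma \ref{L:1}(2), the full sphere on $\Omega-B$. Thus $r$ is $50$ or $175$, which is a contradiction.

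Hence $r=161$ and $r(Q)=1$, and the two vertices of $K^Q$ are $v$ and $A$. Let $L$ be the link of $A$ in $K$. Then $L$ has rank $36$, its vertices lie in $B$, and $L^Q$ is empty. By (a), the group $Z$ acts freely on $B$, so $L^Z$ has at most ten vertices. Its rank $s$ is divisible by $8$, and so $s$ is $0$ or $8$.

Choose a subgroup of $Q$ of order $25$ that contains $Z$. Its five other subgroups of order $5$ are conjugate in $Q$. Borel's formula for its action on $L$ shows that $5$ divides $36-s$. This is a contradiction.
\end{proof}

\begin{theorem}\label{T:2}
Every $2$-homogeneous $\Z$-sphere is the boundary of a simplex.
\end{theorem}
\begin{proof}
Let $K$ be such a sphere, with $n$ vertices, rank $r$ and automorphism group $G$. We argue by induction on $n$, the case $n\leq3$ being clear.

If $G$ is affine, then Lemma \ref{L:4} applies. If $G$ is $3$-transitive, then the link of a vertex is a $2$-transitive sphere with $n-1$ vertices. It is full by induction, and so $r=n-1$. This disposes of the alternating groups and the Mathieu groups. By the classification, the socle and the degree of $G$ are otherwise as in one of the following cases.

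\begin{enumerate}
\item $\mathrm{PSL}(k,q)$ on projective points. Lemma \ref{L:5} applies.
\item $\mathrm{PSU}(3,q)$, $\mathrm{Sz}(q)$ or $\mathrm{Ree}(q)$ in its natural action, or $\mathrm{PSL}(2,8)$ of degree $28$, with $G=\mathrm{Ree}(3)$. A unipotent subgroup fixes one point and is transitive on the others, and so Lemma \ref{L:1}(2) applies.
\item $\mathrm{Sp}(2m,2)$ on quadratic forms. Lemma \ref{L:6} applies.
\item $\mathrm{Co}_3$ of degree $276$ or $\mathrm{HS}$ of degree $176$. Lemma \ref{L:7} or Lemma \ref{L:9} applies.
\item $\mathrm{PSL}(2,11)$ of degree $11$. The subgroup $11{:}5$ is affine and $2$-homogeneous, and so Lemma \ref{L:4} applies.
\item $A_7$ of degree $15$.
\end{enumerate}

In the last case, an element $x$ of order $7$ has orbits of lengths $1,7,7$, and $6$ divides $r-r(x)$ by Lemma \ref{L:2}. If $r(x)=2$, then the union of the two long orbits is a face, and $K$ is full. Otherwise $r(x)=1$, and $r$ is $7$ or $13$. Lemma \ref{L:1}(1) excludes $13$. Suppose that $r=7$. An element $y$ of order $5$ fixes no vertex, and so $r(y)\leq1$. But $4$ divides $r-r(y)$ by Lemma \ref{L:2}, which is a contradiction.
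\end{proof}

\section{On $k$-Transitive Manifolds with $k\geq3$}

\begin{theorem}\label{T:3}
Let $M$ be a triangulated $d$-manifold in which the link of every vertex is $2$-homogeneous. Then $M$ is the boundary of a simplex. In particular, this conclusion holds if $M$ is $3$-transitive.
\end{theorem}
\begin{proof}
Each vertex link is a $\Z$-sphere of rank $d$, and so it is full by Theorem \ref{T:2}. Let $v$ be a vertex, and let $u_0,\ldots,u_d$ be its neighbors. As $d\geq2$, these $d+2$ vertices are pairwise adjacent. Hence the link of each of them is the full sphere on the other $d+1$. As $M$ is connected, it is the boundary of the simplex with these vertices.

If $M$ is $3$-transitive, then the stabilizer of a vertex is $2$-transitive on the other vertices, all of which belong to its link.
\end{proof}

\section{On 2-Transitive Manifolds that are not 3-Transitive}

\begin{lemma}\label{L:10}
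Let a group $G$ act faithfully on a $\Z$-sphere of rank $d$. Then every elementary abelian subgroup of $G$ has rank at most $d$, and an element of prime order is conjugate to at most $d$ of its powers.
\end{lemma}
\begin{proof}
Along a strictly increasing chain of $p$-subgroups, the ranks of the fixed spheres need not decrease strictly, so we use Borel's formula. For an elementary abelian subgroup $E$, at most $d$ terms of the formula are nonzero. Let $J$ be the intersection of the corresponding subgroups. Comparing with the formula for the action of $E/J$ on the fixed sphere of $J$, we find that $r(J)=d$. Hence $J$ is trivial, and $E$ has rank at most $d$.

The second assertion follows from Lemma \ref{L:2}, applied to the normalizer of a subgroup of prime order.
\end{proof}

\begin{lemma}\label{L:11}
Let $M$ be a triangulated $d$-manifold on which an affine group $G$ acts $2$-homogeneously. Then $M$ is orientable.
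\end{lemma}
\begin{proof}
Choose a local orientation at one vertex, and carry it to the other vertices by the translations. The translations form a normal subgroup, so each element of $G$ either preserves all of these local orientations or reverses all of them.

Give an edge the sign $+1$ if the orientations at its two ends agree along the edge, and the sign $-1$ if they do not. The signs are $G$-invariant, and $G$ is transitive on the edges. Hence all the edges have the same sign $s$. The boundary of a triangle of $M$ is null-homotopic, and so $s^3=1$. Therefore $s=1$, and the local orientations define an orientation of $M$.
\end{proof}

The next lemma is a quantitative variant of the theorem of Conner and Floyd \cite{C-F} that a smooth map of odd prime power period on a closed orientable manifold of positive dimension cannot have exactly one fixed point.

\begin{lemma}\label{L:12}
Let $M$ be an orientable triangulated $d$-manifold. Let $Z$ be a cyclic group of prime power order that acts on $M$ preserving orientation, fixes a vertex $v$, and acts freely on the other vertices. Then $|Z|\leq(d+1)^{d+1}$.
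\end{lemma}
\begin{proof}
Let $Y$ be the subcomplex of faces that do not contain $v$. The stabilizer of a nonempty face of $Y$ acts freely on the vertices of that face, and so it has order at most $d+1$. The subgroups of $Z$ form a chain, so the orders of all these stabilizers divide one integer $b\leq d+1$. Put $c=b^{d+1}$.

We use Borel equivariant cohomology with integer coefficients; see Chapter VII of \cite{Br}. Filter the barycentric subdivision of $Y$ by its skeleta. Then $H_Z^{2d}(Y)$ has a filtration with at most $d+1$ factors, each of which is a subquotient of a sum of positive-degree cohomology groups of cell stabilizers. Hence $c$ annihilates $H_Z^{2d}(Y)$.

Let $x$ generate $H^{2d}(Z;\Z)\cong\Z/|Z|$, and let $x_M$ be its image in $H_Z^{2d}(M)$. Then $cx_M$ vanishes on $Y$, and so it is the image of a class $u\in H_Z^{2d}(M,Y)$. The group $H^*(M,Y)$ is infinite cyclic and concentrated in degree $d$, and it maps isomorphically onto $H^d(M)$. Therefore the composite
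$$H_Z^{2d}(M,Y)\longrightarrow H_Z^{2d}(M)\longrightarrow H^d\big(Z;H^d(M)\big)$$
is an isomorphism, where the second map is the projection to the top row of the Serre spectral sequence. This projection kills $x_M$, which comes from the bottom row. Hence $u=0$, and so $cx_M=0$.

Restricting to the fixed point $v$ gives $cx=0$. Thus $|Z|$ divides $c$.
\end{proof}

\begin{theorem}\label{T:4}
For each $d\geq2$, there are only finitely many $2$-homogeneous triangulated $d$-manifolds, up to isomorphism.
\end{theorem}
\begin{proof}
Let $M$ be such a manifold, with $n$ vertices and automorphism group $G$. It suffices to bound $n$. Any two vertices are adjacent, so the stabilizer $G_v$ of a vertex $v$ acts faithfully on the link of $v$. Hence Lemma \ref{L:10} applies to $G_v$.

Assume first that $G$ is not an affine subgroup of $\mathrm{A\Gamma L}(1,n)$. Then $G$ is $2$-transitive. By the classification, apart from finitely many degrees, one of the following holds.
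\begin{enumerate}
\item The group $G$ contains $A_n$.
\item The socle of $G$ is $\mathrm{PSL}(k,q)$, $\mathrm{PSU}(3,q)$, $\mathrm{Sz}(q)$, $\mathrm{Ree}(q)$ or $\mathrm{Sp}(2k,2)$.
\item The group $G$ is affine, and $G_v$ contains $\mathrm{SL}(k,q)$ with $k\geq2$, or $\mathrm{Sp}(2k,q)$, or $G_2(q)$, acting on its natural module.
\end{enumerate}
In case (1), the $2$-rank of $G_v$ tends to infinity with $n$, and so $n$ is bounded.

In cases (2) and (3), write $q=p^f$, with $q=2$ for $\mathrm{Sp}(2k,2)$. Then $G_v$ contains an elementary abelian group of order $q$, namely a root subgroup or its center. When the parameter $k$ occurs, $G_v$ also contains an elementary abelian group of order $q^{k-1}$ generated by transvections. If $p>3$, then $G_v$ contains a Borel subgroup of $\mathrm{SL}(2,q)$ or $\mathrm{PSL}(2,q)$, in which an element of order $p$ is conjugate to at least $(p-1)/2$ of its powers. Lemma \ref{L:10} therefore bounds $f$, $k$ and $p$, and hence $n$.

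Now assume that $G\leq\mathrm{A\Gamma L}(1,n)$ is affine, with $n=p^f$, and take $v=0$. Then $M$ is orientable by Lemma \ref{L:11}. Let $C$ be the group of orientation-preserving elements of $G_v$ that are multiplications by elements of $\F_n^*$. As $|G_v|\geq(n-1)/2$, we have
$$|C|\geq\frac{n-1}{4f}\geq\frac{n-1}{4\log_2n}.$$
The group $C$ is cyclic and acts freely on the vertices other than $v$. By Lemma \ref{L:12}, every prime power that divides $|C|$ is at most $(d+1)^{d+1}$. Hence $|C|$ is bounded in terms of $d$, and so is $n$.
\end{proof}

Theorem \ref{T:1} follows from Theorems \ref{T:2}, \ref{T:3} and \ref{T:4}.

\section{Examples}

The first three examples show that Theorem \ref{T:2} does not extend from spheres to manifolds, and that $3$ cannot be replaced by $2$ in the first assertion of Theorem \ref{T:1}. The last two show that Theorems \ref{T:3} and \ref{T:4} fail for singular spaces. None of the examples is new.

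\vspace{.15in}
\noindent{\bf Example 1.} The antipodal quotient of the icosahedron is a projective plane with $6$ vertices, on which $\mathrm{PSL}(2,5)$ acts $2$-transitively. Thus Lemma \ref{L:11} needs the hypothesis that the group is affine.

\vspace{.15in}
\noindent{\bf Example 2.} The translates modulo $7$ of $\{0,1,3\}$ and $\{0,2,3\}$ are the triangles of M\"obius's torus, on which $\mathrm{AGL}(1,7)$ acts $2$-transitively. The group $\mathrm{AGL}(1,16)$ acts $2$-transitively on the K3 surface of Casella and K\"uhnel \cite{C-K}.

\vspace{.15in}
\noindent{\bf Example 3.} Gaifullin \cite{G} constructed $16$-manifolds with $27$ vertices whose automorphism group is $3^3{:}13$. They are $2$-homogeneous but not $2$-transitive.

\vspace{.15in}
\noindent{\bf Example 4.} The $\mathrm{PGL}(2,7)$-orbit of $\{\infty,0,1,3\}$ consists of $28$ tetrahedra on the $8$ points of the projective line over $\F_7$. They form a $3$-transitive pseudomanifold in which every vertex link is M\"obius's torus.

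\vspace{.15in}
\noindent{\bf Example 5.} Let $q\equiv1\pmod6$ be a prime, and let $\zeta$ be a primitive sixth root of unity in $\F_q$. The triangles $\{x,\,x+a,\,x+\zeta a\}$, with $a\neq0$, form a $2$-dimensional complex on which $\mathrm{AGL}(1,q)$ acts $2$-transitively; compare \cite{Ku}. Every edge lies in exactly two triangles, and every vertex link consists of $(q-1)/6$ disjoint hexagons. There are infinitely many such complexes, and only the one with $q=7$ is a manifold.

\section{Final Remarks}

Our results leave the following problems open.

\vspace{.15in}
\noindent{\bf Problem 1:} List the $2$-transitive triangulated manifolds of every dimension.

\vspace{.15in}
\noindent The bound obtained in Theorem \ref{T:4} grows rapidly with $d$, but we know of no example of dimension greater than $4$ other than the boundary of a simplex.

\vspace{.15in}
\noindent{\bf Question 1:} Are the boundaries of simplices and the three manifolds in Examples 1 and 2 the only $2$-transitive triangulated manifolds?

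\vspace{.15in}
\noindent{\bf Problem 2:} Extend Theorem \ref{T:2} to polytopes that are not simplicial.

\vspace{.15in}
\noindent Smith theory still applies to the face lattice of such a polytope. However, our proof uses the fact that every subset of a face is a face, most heavily in Lemmas \ref{L:8} and \ref{L:9}.

\end{document}
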